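# Poisson rigidity on marked configuration spaces: sharp criteria without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Kondratiev, Lytvynov and Us characterize mixed marked Poisson measures, among laws with finite first moments, by integration by parts along all lifted vector fields. We determine exactly when these identities can be replaced by the single equation $\mathbf L^*\mu=0$, where $\mathbf L$ is the Laplacian of the configuration space. The criterion holds on every connected weighted manifold of infinite measure and assumes no moments. We also classify the solutions of the original identities, without moments and for densities that may degenerate. This shows that the original theorem needs an extra hypothesis, and identifies the necessary and sufficient one.

## 1. Setting and results

Let $X$ be a connected noncompact Riemannian manifold, $M$ a connected homogeneous space of a Lie group $G$, and $Y=X\times M$. The space $\Omega$ consists of the locally finite subsets of $X$ with one mark from $M$ at each point. We regard them as counting measures on $Y$.

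Let $\mathfrak m=\mathrm{vol}_X\otimes\lambda$, where $\lambda$ is a smooth positive measure on $M$, and let $\sigma=q\mathfrak m$. The Lie algebra $\mathfrak a$ consists of the fields $V=(v(x),R\xi(x))$. Here $v$ is a vector field on $X$ and $\xi:X\to\mathfrak g$, both smooth with compact support, and $R$ is the infinitesimal action on $M$. Write $K_V\subset X$ for the support of $(v,\xi)$.

Fix a Borel version $b$ of $dq/q$ and put $\beta_V=b(V)+\operatorname{div}_{\mathfrak m}V$. We assume, for all compact $K\subset X$ and all $V\in\mathfrak a$,
$$q>0\ \text{a.e.},\qquad q\in W^{1,1}_{\rm loc}(Y),\qquad \sigma(K\times M)<\infty=\sigma(Y),\qquad \beta_V\in L^1(\sigma).\tag{1}$$
The hypotheses of [AKLU] imply (1).

A cylinder function is $F(\omega)=g(\omega(f_1),\dots,\omega(f_N))$ with $g\in C_b^\infty(\mathbb R^N)$. We write $F\in\mathcal C$ if the $f_j$ are smooth, supported over compact subsets of $X$, and bounded together with all derivatives along $\mathfrak a$. We write $F\in\mathcal C_0$ if $f_j\in C_c^\infty(Y)$. Put $\nabla_VF=\sum_j\partial_jg\;\omega(Vf_j)$.

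The Poisson law with intensity $\rho$ is $\pi_\rho$. A *mixed Poisson law* is $\int_{[0,\infty)}\pi_{z\sigma}\,\kappa(dz)$, with $\kappa$ any probability measure.

### Previous results

The main theorem of [AKLU], Theorem 3.3, states that a law $\mu$ on $\Omega$ with finite local first moments satisfies
$$\int\big(\nabla_VF+F\,\omega(\beta_V)\big)\,d\mu=0\qquad(V\in\mathfrak a,\ F\in\mathcal C)\tag{2}$$
if and only if it is mixed Poisson. The case $M=\mathbb R_+$ is in [KLU]. The unmarked theorem is due to Albeverio, Kondratiev and Röckner [AKR], under an additional condition such as $|b|\in L^1_{\rm loc}(\mathfrak m)$; see [Rö, Remark 2.3].

Liggett [Li] studied laws invariant under the independent motion of the particles. Under a uniform decay condition on the transition kernel, they are the Cox laws whose directing measure is invariant in distribution. He also studied when that measure is invariant almost surely. See [CGS] for another proof for Brownian motion on the line. These results assume invariance under the dynamics, which is a priori stronger than $\mathbf L^*\mu=0$: the equation is local and does not see particles entering from infinity. On $\mathbb R^d$, Konarovskyi and Müller [KM] prove uniqueness for the associated martingale problem among tempered solutions, using Schwartz test functions.

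The stationary equation itself has been treated for lattice systems [BRW]. The results of [FRZ] for interacting particles in the continuum assume stationarity for a constructed dynamics, translation invariance and finite specific entropy.

### One equation in place of (2)

Suppose $q$ is smooth and positive. The Dirichlet form of [AKLU] uses $|\nabla f|^2=|\nabla^Xf|^2+\sum_i|(Re_i)f|^2$, with $(e_i)$ an orthonormal basis of $\mathfrak g$. By transitivity, this defines a product Riemannian metric on $Y$. Put $L=\operatorname{div}_\sigma\nabla$. The intrinsic Dirichlet operator of [AKLU] is $-\mathbf L$, where
$$\mathbf LF=\sum_j\partial_jg\;\omega(Lf_j)+\sum_{j,k}\partial_j\partial_kg\;\omega(\nabla f_j\cdot\nabla f_k),\qquad F\in\mathcal C_0 .$$
This formula makes sense on any weighted manifold $(Y,\sigma)$, meaning a Riemannian manifold with a smooth positive measure. It acts on functions on the space $\mathcal N$ of all locally finite counting measures on $Y$.

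**Definition.** A probability measure $\mu$ on $\mathcal N$ is *harmonic* if $\int\mathbf LF\,d\mu=0$ for every $F\in\mathcal C_0$ such that $\mathbf LF$ is bounded above.

No moment is needed for this definition. It tests the duality of gradient and divergence only on gradient fields, and only against the function $1$.

An *eternal solution* is a nonnegative solution of $\partial_tu=Lu$ on $\mathbb R\times Y$. A random eternal solution is *stationary* if its law is invariant under time shifts. Consider the one-particle condition

> **(S)** Every stationary random eternal solution is almost surely independent of time.

**Theorem 1.** *Let $(Y,\sigma)$ be a connected weighted manifold, not necessarily complete, with $\sigma(Y)=\infty$.*

*(a) The harmonic measures are exactly the Cox laws $\mathbb E\,\pi_{h\sigma}$, with $h$ a random nonnegative $L$-harmonic function, if and only if (S) holds.*

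*(b) The harmonic measures are exactly the mixed Poisson laws if and only if (S) holds and every nonnegative $L$-harmonic function is constant.*

**Corollary 2.** *In the marked setting, let $X$ be complete and $q$ smooth and positive. The harmonic measures are exactly the mixed Poisson laws in each of the following cases:*

*(i) $M$ is arbitrary and $\sigma(B_r\times M)=O(r^2)$ as $r\to\infty$, for the balls $B_r$ about some point of $X$;*

*(ii) $M$ is compact, $\mathrm{Ric}_X\ge0$, and $\log q$ is bounded.*

*If instead $M$ is compact, $\mathrm{Ric}_X$ is bounded below and $\nabla\log q$ is bounded, they are exactly the Cox laws of Theorem 1(a).*

Case (ii) covers $\mathbb R^d\times S^k$ in all dimensions, including the spin model that motivates [AKLU]. Section 6 shows that (S) cannot be omitted from Theorem 1(b).

### All solutions of (2)

Call $\mu$ on $\Omega$ a *volume element* if the integrand in (2) is integrable, and (2) holds, for those pairs $(V,F)$ such that $F$ vanishes whenever $\omega(K_V\times M)$ is sufficiently large. For these pairs $\nabla_VF$ is bounded. Every solution in the sense of [AKLU] is a volume element.

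For open $O\subset Y$ let
$$\mathcal I(O)=\{E\subset O\text{ Borel}:\ q1_E\in W^{1,1}_{\rm loc}(O)\}.$$
We show in Section 7 that $\mathcal I(Y)$ is a $\sigma$-algebra generated, modulo null sets, by countably many atoms $E_i$. We call these the *components*.

Let $\theta=(\theta_i)$, where $\theta_i\in[0,\infty)$ if $\sigma(E_i)=\infty$ and $\theta_i\in\mathbb N_0$ otherwise. In the first case put on $E_i$ a Poisson process of intensity $\theta_i1_{E_i}\sigma$. In the second put $\theta_i$ independent points of law $\sigma(\cdot\mid E_i)$. Let $\Pi_\theta$ be the law of the independent superposition.

**Theorem 3.** *Assume (1), and either $\dim X\ge2$ or $q$ locally bounded away from zero. The volume elements are exactly the mixtures of the laws $\Pi_\theta$ that are carried by $\Omega$ and satisfy the integrability requirement in the definition.*

*If there is one component, they are precisely all the mixed Poisson laws, of finite or infinite mean. If there are several, (2) has a solution with all local moments that is not mixed Poisson.*

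For example, take $X=\mathbb R^2$, $M=G=S^1$ and $q=x_1^2$. Then $q^{1/2}=|x_1|$ is locally in $H^{1,2}$, and all hypotheses of [AKLU] hold. But $\{x_1>0\}\in\mathcal I(Y)$. So Lemma 3.2 and Theorem 3.3 of [AKLU] fail as stated.

To my knowledge Theorem 1 and Corollary 2 are new, even without marks on $\mathbb R^d$. The new parts of Theorem 3 are the removal of moments and the classification for degenerate $q$.

## 2. Preliminaries

In Sections 2–6, $(Y,\sigma)$ is as in Theorem 1, and "solution" means a nonnegative solution of $\partial_tu=Lu$. Let $P_t$ be the minimal heat semigroup and $p_t$ its symmetric kernel. Put
$$\langle f,g\rangle=\int fg\,d\sigma,\qquad \mathcal U=\{\varphi\in C_c^\infty(Y):0\le\varphi<1\}.$$
For Borel $0\le f\le1$ and a law $\mu$ on $\mathcal N$, put
$$F_f(\omega)=\prod_{y\in\omega}(1-f(y)),\qquad \ell(f)=\int F_f\,d\mu,$$
with multiplicities counted. The values of $\ell$ on $\mathcal U$ determine $\mu$. A Cox law determines the law of its directing measure [LP].

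We use standard facts about the heat equation [Gr, SC]. Weak solutions are smooth. A solution that is continuous up to time $0$ satisfies $u(t)\ge P_tu(0)$ (minimality). For $0\ne\varphi\in\mathcal U$, the local parabolic Harnack inequality bounds a solution on any compact set lying before time $t$ by a constant times $\langle u(t),\varphi\rangle$. With interior estimates, this has two consequences.

* **(H1)** An increasing limit of solutions is a solution, provided its pairing with $\varphi$ is finite at all large integer times.
* **(H2)** Let $u_n$ be random solutions on $(a_n,\infty)\times D_n$, where $a_n\to-\infty$ and $D_n\uparrow Y$. If $\langle u_n(t),\varphi\rangle$ is tight for each $t$, then a subsequence converges in law, for locally uniform convergence, to a random eternal solution.

**Lemma 4.** *Assume (S), and let $h\ge0$ be harmonic. Then $P_th=h$. Any eternal solution $v\le h$ that vanishes for $t\le0$ is zero.*

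*Proof.* Put $k(t)=h-P_th$ for $t>0$ and $k(t)=0$ for $t\le0$. This function is continuous and is a weak solution, so it is an eternal solution. It increases with $t$ and is at most $h$. Let $\alpha\ne0$, and let $\Theta$ be uniform on $[0,2\pi]$. Then
$$u(t,y)=\int_{\mathbb R}\big(1+\cos(\alpha r+\Theta)\big)\,\partial_tk(t-r,y)\,dr\le2h(y)$$
is a stationary random eternal solution. By (S), $\int e^{-i\alpha s}\partial_sk(s,y)\,ds=0$. Letting $\alpha\to0$ gives $k=0$.

For the last assertion, minimality gives $h-v(t)\ge P_th=h$. ∎

## 3. A stationary process from a harmonic measure

**Proposition 5.** *Let $\mu$ be harmonic. There is a stationary, vaguely continuous, $\mathcal N$-valued process $(\omega_t)_{t\in\mathbb R}$ with marginal $\mu$ and the following property. For every smooth compactly supported $g:[a,t]\times Y\to[0,1)$,*
$$F_{g_s}(\omega_s)\exp\int_a^s\omega_r\Big(\frac{(\partial_r+L)g_r}{1-g_r}\Big)dr,\qquad a\le s\le t,\tag{3}$$
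*is a continuous local martingale.*

*Proof.* **Step 1: coordinates with integrable drift.** Let $\mathcal T$ be the convex cone of nonnegative $f\in C_c^\infty(Y)$ such that $Lf\ge-Cf$ for some $C$. In a chart, let $r=1-|y|^2$, and let $f=e^{-1/r}$ where $r>0$ and $f=0$ elsewhere. Then
$$Lf/f=(r^{-4}-2r^{-3})|\nabla r|^2+r^{-2}Lr\longrightarrow+\infty\qquad(r\downarrow0),$$
so $f\in\mathcal T$. Hence for each compact $K$ some $\eta\in\mathcal T$ is positive on $K$. If $\psi$ is smooth and supported in $K$, then $\psi+c\eta\in\mathcal T$ for large $c$.

We can therefore choose $f_1,f_2,\dots\in\mathcal T$ with two properties:

* on each compact set, some $f_i$ is positive;
* each $\psi\in C_c^\infty(Y)$ is a $C^2$-limit of differences $f_i-f_j$ supported in a fixed compact set.

Put $Z_i(\omega)=1/(1+\omega(f_i))$. If $\omega_n(f_i)$ has a finite limit for every $i$, then $\omega_n$ converges vaguely. So $Z=(Z_i)$ is a homeomorphism of $\mathcal N$ onto a relatively closed subset of $(0,1]^{\mathbb N}$. Set
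$$b_i=\mathbf LZ_i=-Z_i^2\,\omega(Lf_i)+2Z_i^3\,\omega(|\nabla f_i|^2),\qquad a_{ij}=Z_i^2Z_j^2\,\omega(\nabla f_i\cdot\nabla f_j).$$
Every nonnegative $f\in C_c^\infty$ satisfies $|\nabla f|^2\le Cf$. Hence each $a_{ij}$ is bounded, and
$$b_i\le C_iZ_i.\tag{4}$$
Harmonicity gives $b_i\in L^1(\mu)$ and $\int b_i\,d\mu=0$.

For $H\in C_b^\infty(\mathbb R^N)$ we have $\mathbf L\,H(Z)=\sum b_i\partial_iH+\sum a_{ij}\partial_i\partial_jH$. If $c\ge\max_i\|\partial_iH\|_\infty$, then $\mathbf L\big(H(Z)+c\sum_{i\le N}Z_i\big)$ is bounded above. Consequently
$$\int\Big(\sum b_i\,\partial_iH(Z)+\sum a_{ij}\,\partial_i\partial_jH(Z)\Big)d\mu=0.\tag{5}$$

**Step 2: the process in coordinates.** We use the superposition principle [Tr, Theorem 2.5] in the following form. Suppose a probability measure $\rho$ on $\mathbb R^N$ solves the stationary Fokker–Planck equation of a possibly degenerate diffusion operator with Borel, $\rho$-integrable coefficients. Then on every bounded time interval the martingale problem has a continuous solution whose one-time marginals all equal $\rho$.

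By (5), this applies to the law of $(Z_1,\dots,Z_N)$. The coefficients $a^N,b^N$ are the conditional expectations of $a,b$ given these coordinates. Take a solution on $[-2N,2N]$ and shift time by an independent uniform variable in $[-N,N]$. This gives a process $\zeta^N$ on $[-N,N]$.

Fix $i$. The martingale part of the $i$-th coordinate has a bracket with uniformly bounded derivative. Its drift satisfies, for every $c>0$,
$$\int_s^t|b_i^N|\,dr\le c\,(t-s)+\int_s^t|b_i^N|1_{\{|b_i^N|>c\}}\,dr,$$
and the family $(b_i^N)_N$ is uniformly integrable. So each coordinate is tight for locally uniform convergence.

Let $\zeta$ be a subsequential limit. It is continuous, takes values in $[0,1]^{\mathbb N}$, and has marginal $Z_*\mu$. It is stationary because of the uniform shift. It also solves the martingale problem for $(a,b)$. Indeed, $a_{ij}^N\to a_{ij}$ and $b_i^N\to b_i$ in $L^1(Z_*\mu)$, and these limits can be approximated in $L^1(Z_*\mu)$ by continuous functions of finitely many coordinates. Since the marginals are fixed, the errors in the martingale identities are controlled by the $L^1$ errors.

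**Step 3: return to configurations.** By (4), $e^{-C_it}\zeta_t^i$ is a nonnegative continuous supermartingale, so it is absorbed at zero. It is almost surely positive at all integer times, and therefore never vanishes. At rational times $\zeta_t\in Z(\mathcal N)$. By closedness, $\zeta_t=Z(\omega_t)$ for all $t$, with $\omega_t$ vaguely continuous.

Apply Itô's formula to $1/\zeta^i-1$, and use linearity and $C^2$ approximation. It follows that for $f\in C_c^\infty(Y)$, the process $\omega_s(f)-\int^s\omega_r(Lf)\,dr$ is a continuous local martingale with bracket $2\int^s\omega_r(|\nabla f|^2)\,dr$. Polynomial approximation in time extends this to time-dependent $f$, with $\partial_r+L$ in place of $L$.

Finally take $f=\log(1-g)$. Then $(\partial_r+L)f+|\nabla f|^2=-(\partial_r+L)g/(1-g)$, and Itô's formula for $e^{\omega_s(f_s)}$ gives (3). ∎

## 4. No particles enter from infinity

The duality between $F_\varphi$ and the heat flow is classical; it is used for the martingale problem in [KLR, KM]. Here we have no bound on the configuration at infinity. Instead we record the incoming particles as a random solution of the heat equation, and apply (S) to that solution.

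**Proposition 6.** *Assume (S), and let $\mu$ be harmonic. Then*
$$\ell(P_T\varphi)=\ell(\varphi)\qquad(\varphi\in\mathcal U,\ T>0).\tag{6}$$

*Proof.* Fix $T$ and $\varphi\neq0$, and take the process from Proposition 5.

**Step 1: an inequality.** Let $0\le W\in C_c^\infty(Y)$, and let $Q_r$ be the minimal semigroup of $L-W$. We claim that for $a<t$,
$$\mathbb E\Big[F_\varphi(\omega_t)\exp\int_a^t\omega_s(WQ_{t-s}\varphi)\,ds\Big]\le\ell(Q_{t-a}\varphi)\le1.\tag{7}$$

Let $D\supset\operatorname{supp}\varphi$ be a smooth relatively compact domain. Let $\psi_r$ solve $\partial_r\psi=(L-W)\psi$ in $D$, with zero boundary values and $\psi_0=\varphi$. Let $\gamma$ be smooth and convex on $[0,\infty)$, zero near $0$, with $0\le\gamma(z)\le z$. Then $g_s=\gamma(\psi_{t-s})$, extended by zero, is smooth with compact support. Since $z\gamma'(z)\ge\gamma(z)$,
$$(\partial_s+L)g=W\psi\,\gamma'(\psi)+\gamma''(\psi)|\nabla\psi|^2\ge Wg.$$
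The nonnegative local martingale (3) is a supermartingale, and $F_{g_t}\ge F_\varphi$. Therefore
$$\mathbb E\Big[F_\varphi(\omega_t)\exp\int_a^t\omega_s(Wg_s)\,ds\Big]\le\ell(g_a).$$
Let $\gamma(z)\uparrow z$ and then $D\uparrow Y$. Monotone convergence gives (7).

Taking $W=0$ gives $\ell(\varphi)\le\ell(P_T\varphi)$. It remains to prove the reverse inequality.

**Step 2: absorbing layers.** Choose smooth relatively compact domains $D_n\uparrow Y$ with $\operatorname{supp}\varphi\subset D_1$ and $\overline D_n\subset D_{n+1}$. Choose $0\le\eta_n\in C_c^\infty(D_{n+2}\setminus\overline D_n)$ positive on $\partial D_{n+1}$. Choose $\chi_n\in C_c^\infty(Y;[0,1])$ equal to $1$ near $\overline D_{n+2}$.

Take $W=c\eta_n$ and let $c\to\infty$. Every continuous path from $Y\setminus\overline D_{n+2}$ to $\operatorname{supp}\varphi$ spends positive time in $\{\eta_n>0\}$. By the Feynman–Kac formula, $Q_r\varphi\to0$ pointwise outside $\overline D_{n+2}$. Extended by zero to $r\le0$, these functions are uniformly bounded solutions on $\mathbb R\times(Y\setminus\overline D_{n+2})$. By interior estimates, they converge there locally uniformly with all derivatives.

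Paths of $\omega$ are locally bounded. Hence we can choose $W_n=c_n\eta_n$, with semigroup $Q^n$, such that $e_r^n=L(\chi_nQ^n_r\varphi)-\chi_nLQ^n_r\varphi$ satisfies
$$\int_0^T\omega_s(|e^n_{T-s}|)\,ds\longrightarrow0\quad\text{in probability.}\tag{8}$$

**Step 3: the incoming solution.** Let $k^n_r(x,y)$ be the kernel of $Q^n_r$, set to zero for $r\le0$. For $t\in\mathbb R$ and $y\in D_n$ put
$$w_n^a(t,y)=\int_a^\infty\!\!\int_Y W_n(x)\,k^n_{t-s}(x,y)\,\omega_s(dx)\,ds.$$
The extended kernel is smooth off the spatial diagonal, and $\operatorname{supp}W_n$ is disjoint from $\overline D_n$. So $w_n^a$ is a solution on $\mathbb R\times D_n$. Moreover, for $t>a$,
$$\langle w^a_n(t),\varphi\rangle=\int_a^t\omega_s(W_nQ^n_{t-s}\varphi)\,ds.$$

Put $v_n=w_n^0$ and $u_n=\lim_{a\to-\infty}w_n^a$. By (7) and Markov's inequality, for every $R>0$,
$$\mathbb P\big(\langle u_n(t),\varphi\rangle>2R\big)\le e^{-R}+\mu(F_\varphi<e^{-R}).$$
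The right side is independent of $n$ and $t$. It tends to zero as $R\to\infty$, because $F_\varphi>0$.

By (H1), $u_n$ is almost surely a solution. It is stationary because $(\omega_t)$ is. By (H2), along a subsequence $(u_n,v_n)$ converges in law to a pair $(u,v)$ of eternal solutions. Here $u$ is stationary, $v\le u$, and $v=0$ for $t\le0$. By (S), $u$ is a harmonic function, so $v=0$ by Lemma 4. Thus, along the subsequence,
$$\int_0^T\omega_s(W_nQ^n_{T-s}\varphi)\,ds=\langle v_n(T),\varphi\rangle\longrightarrow0\quad\text{in probability.}\tag{9}$$

**Step 4: conclusion.** Use (3) on $[0,T]$ with $g_s=\chi_nQ^n_{T-s}\varphi$. We have
$$(\partial_s+L)g_s=W_nQ^n_{T-s}\varphi+e^n_{T-s},\qquad g\le\|\varphi\|_\infty<1.$$
By (8) and (9), the exponent $A^n_s$ in (3) tends to zero uniformly on $[0,T]$, in probability. Stop the process (3) when $|A^n|$ reaches $\varepsilon$. The stopped process is a bounded martingale. Since $g_0\le P_T\varphi$ and $g_T=\varphi$,
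$$\ell(P_T\varphi)\le\ell(g_0)\le e^\varepsilon\Big(\ell(\varphi)+\mathbb P\big(\sup_{s\le T}|A_s^n|\ge\varepsilon\big)\Big).$$
Let $n\to\infty$ along the subsequence, and then $\varepsilon\to0$. ∎

## 5. Invariant laws are Cox

We follow Liggett's scheme [Li]. His hypothesis $\sup_yP_t\varphi(y)\to0$ is not available, and Step 2 below replaces it.

**Proposition 7.** *Assume (S). Every law $\mu$ satisfying (6) equals $\mathbb E\,\pi_{h\sigma}$ for a random harmonic function $h\ge0$.*

*Proof.* **Step 1: the directing function.** Let $\omega$ have law $\mu$, and put $w(t,y)=\omega(p_t(\cdot,y))$. For $\varphi\in\mathcal U$ and $0<\varepsilon<1$,
$$\mathbb E\,e^{-\varepsilon\langle w(t),\varphi\rangle}\ge\ell(\varepsilon P_t\varphi)=\ell(\varepsilon\varphi).$$
The right side tends to $1$ as $\varepsilon\to0$. So the variables $\langle w(t),\varphi\rangle$, $t>0$, are almost surely finite and tight. By (H1), $w$ is a solution for $t>0$.

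Let $\tau_j$ be uniform on $[j,2j]$ and independent of $\omega$. By (H2), a subsequence of $w(\tau_j+\cdot)$ converges in law to an eternal solution. The limit is stationary because of the uniform shift. By (S), along this subsequence,
$$w(\tau_j+\cdot)\Longrightarrow h,\qquad h\text{ a random nonnegative harmonic function.}\tag{10}$$

**Step 2: decay of the semigroup.** We claim that for every deterministic harmonic $h_0\ge0$ and $\varphi\in\mathcal U$,
$$\langle h_0,(P_s\varphi)^2\rangle\longrightarrow0\qquad(s\to\infty).\tag{11}$$
By Lemma 4, $\pi_{h_0\sigma}$ satisfies (6), and $P_s$ contracts the norm $\|\cdot\|$ of $L^2(h_0\sigma)$.

Let $\omega'$ have law $\pi_{h_0\sigma}$, and let $f=\varphi-P_1\varphi$. The variable $\omega'(P_sf)$ has mean zero and variance $d_s=\|P_sf\|^2$, which is nonincreasing in $s$. Since $|f|\le1$, its fourth moment is at most $3d_0^2+d_0$.

Apply Step 1 to $\omega'$, with associated solution $w'$. Along a subsequence,
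$$\omega'(P_{\tau_j}f)=\langle w'(\tau_j)-w'(\tau_j+1),\varphi\rangle\longrightarrow0$$
in probability. The fourth-moment bound gives $\mathbb E\,d_{\tau_j}\to0$, and so $d_s\to0$.

It follows that $\|P_s(\varphi-P_k\varphi)\|\to0$ for each integer $k\geq0$. Therefore, for every $N$,
$$\lim_{s\to\infty}\|P_s\varphi\|\le\Big\|\frac1N\sum_{k<N}P_k\varphi\Big\|.$$
The averages converge in $L^2(h_0\sigma)$ by the mean ergodic theorem. They tend to zero in $L^2(\sigma)$ by the spectral theorem, because a function of zero energy is constant and $\sigma(Y)=\infty$. So their limit in $L^2(h_0\sigma)$ is also zero. This proves (11).

**Step 3: the Poisson approximation.** Put $R_j=\omega((P_{\tau_j}\varphi)^2)$. For $s<j$, Jensen's inequality gives $(P_{\tau_j}\varphi)^2\le P_{\tau_j-s}((P_s\varphi)^2)$. For $\chi\in C_c(Y;[0,1])$ we have $(P_s\varphi)^2\le P_s\varphi-\chi\,P_s\varphi\,(1-P_s\varphi)$. Hence
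$$R_j\le\langle w(\tau_j),\varphi\rangle-\langle w(\tau_j-s),\ \chi\,P_s\varphi\,(1-P_s\varphi)\rangle.$$
By (10), the right side converges in law to $\langle h,\varphi-\chi\,P_s\varphi\,(1-P_s\varphi)\rangle$. As $\chi\uparrow1$ this decreases to $\langle h,(P_s\varphi)^2\rangle$, because $P_sh=h$. By (11), that tends to zero almost surely as $s\to\infty$. Thus $R_j\to0$ in probability along the subsequence.

Finally, $|\log F_{P_{\tau_j}\varphi}(\omega)+\langle w(\tau_j),\varphi\rangle|\le R_j/(1-\|\varphi\|_\infty)$. So
$$\ell(\varphi)=\mathbb E\,F_{P_{\tau_j}\varphi}(\omega)\longrightarrow\mathbb E\,e^{-\langle h,\varphi\rangle},$$
which is the generating functional of $\mathbb E\,\pi_{h\sigma}$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Lemma 8.** *If $u$ is a stationary random eternal solution, then $\mu=\mathbb E\,\pi_{u(0)\sigma}$ is harmonic.*

*Proof.* Let $F\in\mathcal C_0$ with $\mathbf LF$ bounded above, and put $m(t)=\pi_{u(t)\sigma}(F)$. The function
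$$J_t(y)=\int\big(F(\omega+\delta_y)-F(\omega)\big)\,\pi_{u(t)\sigma}(d\omega)$$
lies in $C_c^\infty(Y)$. Differentiate the Poisson series, integrate by parts, and use the Mecke formula [LP]:
$$m'(t)=\langle\partial_tu(t),J_t\rangle=\langle u(t),LJ_t\rangle=\pi_{u(t)\sigma}(\mathbf LF).$$
The process $m$ is bounded and stationary, and $m'$ is bounded above. By Fubini's theorem, $0=\mathbb E[m(1)-m(0)]=\int\mathbf LF\,d\mu$. ∎

**Proof of Theorem 1.** The Cox laws in (a) are always harmonic, by Lemma 8. Under (S) there are no other harmonic measures, by Propositions 6 and 7.

Conversely, suppose there are no others, and let $u$ be a stationary random eternal solution. By Lemma 8 and uniqueness of the directing law, $u(0)$ is almost surely harmonic. By stationarity and continuity, $\partial_tu=Lu=0$ at all times. This proves (a).

Part (b) follows from (a), because $\pi_{h\sigma}$ is mixed Poisson only when $h$ is constant. ∎

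**Lemma 9.** *(a) If every bounded subharmonic function is constant, then every stationary random eternal solution is almost surely constant.*

*(b) Suppose that for each $s>0$ there is $C_s$ such that $u(t-s,y)\le C_su(t,y)$ for all eternal solutions $u$ and all $(t,y)$. Then (S) holds.*

*Proof.* (a) The function $m(y)=\mathbb E\int_0^1(1+u(t,y))^{-1}dt$ is bounded and continuous. By stationarity, in the sense of distributions,
$$Lm=2\,\mathbb E\int_0^1\frac{|\nabla u|^2}{(1+u)^3}\,dt\ge0.$$
So $m$ is constant. Hence $\nabla u=0$, and then $\partial_tu=Lu=0$.

(b) We use the extreme-point argument of Korányi and Taylor [KT]. Given an eternal solution $u$ and $o\in Y$, choose $c_n>0$ such that the functional $\Lambda(w)=\sum_{n\ge1}c_nw(n,o)$ satisfies $\Lambda(u)\le1$. By Harnack's inequality and Fatou's lemma, the eternal solutions with $\Lambda\le1$ form a compact convex set, and $\Lambda$ vanishes only at $0$.

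Let $w\ne0$ be an extreme point. Then $\Lambda(w)=1$. Any eternal solution $w'\le w$ is a multiple of $w$, as the decomposition $w=w'+(w-w')$ shows. In particular $w(\cdot-s)$ is a multiple of $w$ for every $s>0$. So $w(t,y)=e^{\alpha t}w(0,y)$ for some $\alpha$, and $w$ is convex in $t$. By the Krein–Milman theorem, $u$ is convex in $t$.

If $u$ is random and stationary, then $\partial_tu(t,y)$ is stationary and nondecreasing in $t$, hence almost surely constant in $t$. A nonnegative affine function on $\mathbb R$ is constant. ∎

**Proof of Corollary 2.** The metric on $M$ is complete, because $G\to M$ is a Riemannian submersion for a right-invariant metric on $G$. So $Y$ is complete.

In case (i), $Y$ has at most quadratic volume growth. On such a complete weighted manifold, bounded subharmonic functions are constant [Gr, Chapter 11]. Lemma 9(a) gives both conditions of Theorem 1(b).

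In case (ii), volume doubling and the Poincaré inequality hold at all scales on $X$ and on $M$. They pass to the product and survive a bounded change of $\log q$. The theorem of Grigor'yan and Saloff-Coste [SC, Chapter 5] then gives the scale-invariant parabolic Harnack inequality. This implies the hypothesis of Lemma 9(b), and that nonnegative harmonic functions are constant.

Under the last set of assumptions, the same inequalities hold uniformly on balls of radius at most $1$. This suffices for Lemma 9(b), and Theorem 1(a) applies. ∎

**Example: (S) does not follow from the Liouville property.** Let $Y$ be the flat Möbius band $(\mathbb R\times S^1)/\{(y,\vartheta)\sim(-y,\vartheta+\pi)\}$ with weight $e^{y^2/2}$. It is complete, and $L=\partial_y^2+y\partial_y+\partial_\vartheta^2$.

Lift a harmonic function $h\ge0$ to the cylinder, and let $h_k(y)$ be its Fourier coefficients. Then $h_0=\alpha+\beta\int_0^ye^{-s^2/2}ds$ is bounded, and $|h_k|\le h_0$. Also $h_k''+yh_k'=k^2h_k$. The diffusion $y_t$ generated by $\partial_y^2+y\partial_y$ does not explode, so $h_k(y)=e^{-k^2t}\,\mathbb E_yh_k(y_t)$. Hence $h_k=0$ for $k\ne0$. Since $h_0$ is even, $h$ is constant.

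Now put $c(y)=\mathbb E\,e^{i\log|y+N|}$, with $N$ standard normal. This function is smooth and even, $|c|\le1$, and $|c(y)|\to1$ as $y\to\infty$. Gaussian integration by parts gives $Lc=ic$. With $\Theta$ uniform on $[0,2\pi]$,
$$u=1+\operatorname{Re}\big(e^{i(t+\Theta)}c(y)\big)$$
is a stationary eternal solution that depends on time. Lemma 8 gives a harmonic measure with intensity $\sigma$ and all local moments that is not mixed Poisson.

## 7. Proof of Theorem 3

We return to $Y=X\times M$ under (1). Assume $\dim X\ge2$; the remaining case is treated at the end.

**Lemma 10.** *Let $O\subset Y$ be open.*

*(a) $\mathcal I(O)$ is a $\sigma$-algebra generated, modulo null sets, by countably many atoms. For $E\in\mathcal I(O)$ we have $d(q1_E)=1_E\,dq$.*

*(b) If $0\le p\in W^{1,1}_{\rm loc}(O)$ and $dp=p\,b$, then $p/q$ is a.e. constant on each atom.*

*(c) Removing finitely many fibres $\{x\}\times M$ from $O$ does not change $\mathcal I(O)$ modulo null sets.*

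*Proof.* (a) Two Sobolev functions have the same gradient a.e. on the set where they agree. This gives the formula. Closure under complements and intersections follows by taking differences and minima. Closure under monotone limits follows from the formula and dominated convergence.

Suppose $\mathcal I(O)$ has an atomless part $A$ of positive measure. Let $n=\dim Y$ and $n'=n/(n-1)$. Choose a smooth cutoff $\chi$, supported in a chart, with $c=\|\chi q1_A\|_{n'}>0$. This norm is finite by Sobolev's inequality. Split $A$ into sets $A_1,\dots,A_N\in\mathcal I(O)$ carrying equal shares of $\int_A|\chi q|^{n'}$. Sobolev's inequality gives
$$cN^{1/n}=\sum_j\|\chi q1_{A_j}\|_{n'}\le C\sum_j\|1_{A_j}\,d(\chi q)\|_1\le C\|d(\chi q)\|_1.$$
This is impossible for large $N$.

(b) For $c\ge0$, the functions $r_k=\min\{k(p-cq)_+,\,q\}$ satisfy $dr_k=r_kb$ and increase to $q1_{\{p>cq\}}$. Since $|r_kb|\le|dq|$, we get $\{p>cq\}\in\mathcal I(O)$.

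(c) The functions $q1_E$ and $1_E\,dq$ are locally integrable across the fibres. The fibres have codimension at least two, so almost every coordinate line misses them. The characterization of $W^{1,1}$ by absolute continuity on lines gives the claim. ∎

**Necessity.** We use conditional laws and a reverse martingale, as in the theory of canonical Gibbs measures [AKR]. For a related derivation of conditional Sobolev densities from logarithmic derivatives, see [Os].

*Step 1: localization.* Let $\mu$ be a volume element. Let $\Lambda\subset X$ be open and relatively compact, and put $U=\Lambda\times M$. Let $\mathcal F$ be the $\sigma$-algebra generated by $\omega(U)$ and $\omega|_{U^c}$.

Let $K_V\subset\Lambda$. Consider cylinder functions $\Psi$ built from two kinds of test functions:

* $f\in C_c^\infty((X\setminus K_V)\times M)$;
* $\chi\in C_c^\infty(\Lambda;[0,1])$ equal to $1$ near $K_V$.

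They satisfy $\nabla_V\Psi=0$, and they form an algebra generating a $\sigma$-algebra that contains $\mathcal F$.

Apply the definition of a volume element to $F\,\Psi\,\gamma(\omega(\chi))$, where $\gamma\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,N]$. The monotone class theorem gives, for all $F\in\mathcal C$ and all $A\in\mathcal F$ contained in $\{\omega(U)=N\}$,
$$\int_A\big(\nabla_VF+F\,\omega(\beta_V)\big)\,d\mu=0,\tag{12}$$
with an integrable integrand.

*Step 2: conditional densities.* Let $\rho$ be the symmetric finite measure on $U^N$ obtained from $\mu|_A$ by ordering the points in $U$ at random. It is carried by the open set $U^N_{\ne}$ where the positions $x_1,\dots,x_N$ are distinct.

Take disjoint open sets $O_1,\dots,O_N\subset\Lambda$, functions $f_j\in C_c^\infty(O_j\times M)$, and $V$ with $K_V\subset O_1$. On $\{\omega(U)=N\}$, the product $\prod_j\omega(f_j)$ agrees with a function in $\mathcal C$. It and its derivative vanish unless each $O_j\times M$ contains exactly one point. So (12) reads
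$$\int(Vf_1+\beta_Vf_1)(y_1)\prod_{j\ge2}f_j(y_j)\,d\rho=0.$$

The fields $V$ span the tangent spaces over $O_1$, and sums of tensor products are dense in the test functions. Hence $b(y_j)$ is locally $\rho$-integrable on $U^N_{\ne}$, and the distribution $p=\rho/\mathfrak m^{\otimes N}$ satisfies $d_{y_j}p=b(y_j)\,p$ there for every $j$. A distribution whose first derivatives are measures is a $BV_{\rm loc}$ function. The equations then show that $p\in W^{1,1}_{\rm loc}(U^N_{\ne})$.

Apply Lemma 10(b) and (c) to almost every slice in each variable. It follows that $p/q^{\otimes N}$ is constant on each product of atoms of $\mathcal I(U)$. Since $A$ was arbitrary, we obtain:

> (13) Given $\omega|_{U^c}$ and the number of points in each atom $E$ of $\mathcal I(U)$, the points in $U$ are independent, and those in $E$ have law $\sigma(\cdot\mid E)$.

In particular, each fixed null set almost surely contains no point.

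*Step 3: infinite volume.* Let $U_n=\Lambda_n\times M\uparrow Y$. Modulo null sets, each atom of $\mathcal I(U_n)$ lies in one atom of $\mathcal I(U_{n+1})$ and in one component. The union of such an increasing chain of atoms belongs to $\mathcal I(Y)$, so it is a component. Thus $E_i=\bigcup_nE_i^n$, where $E_i^n$ increases with $n$ and is an atom of $\mathcal I(U_n)$ for large $n$. Set $E_i^n=\varnothing$ for the other $n$.

Let $\mathcal G_n$ be generated by the numbers $\omega(E_i^n)$ and by the configuration outside $\bigcup_iE^n_i$. These $\sigma$-algebras decrease to a $\sigma$-algebra $\mathcal G_\infty$. Let $0\le f<1$ be supported in finitely many nonempty sets $E_i^k$. By (13), for $n\ge k$,
$$\mathbb E[F_f\mid\mathcal G_n]=\prod_i\Big(1-\frac{\sigma(f1_{E_i})}{\sigma(E_i^n)}\Big)^{\omega(E_i^n)},\tag{14}$$
with the product over those indices. The left side converges almost surely to $\mathbb E[F_f\mid\mathcal G_\infty]$, which is positive.

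Take $f=\frac121_{E_i^k}$. If $\sigma(E_i)=\infty$, it follows that $\omega(E_i^n)/\sigma(E_i^n)$ has a finite limit $\theta_i$. If $\sigma(E_i)<\infty$, it follows that $\theta_i:=\omega(E_i)$ is finite. For general $f$, the limit of (14) is then
$$\prod_{\sigma(E_i)=\infty}e^{-\theta_i\sigma(f1_{E_i})}\prod_{\sigma(E_i)<\infty}\Big(1-\frac{\sigma(f1_{E_i})}{\sigma(E_i)}\Big)^{\theta_i}=\Pi_\theta(F_f).$$
Monotone convergence removes the restriction on the support of $f$. Hence $\mu=\mathbb E\,\Pi_\theta$.

**Sufficiency.** Since $M$ is complete, there are cutoffs $\chi_k\in C_c^\infty(M;[0,1])$ with uniformly bounded gradients that eventually equal $1$ on each compact set. Let $f$ be smooth, with $f$ and $Vf$ bounded. Integrate $q1_{E_i}$ by parts against the compactly supported field $\chi_kfV$, using Lemma 10(a). By (1) and dominated convergence,
$$\int_{E_i}(Vf+\beta_Vf)\,d\sigma=0.\tag{15}$$

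Given $V$ and $F\in\mathcal C$, choose $U=\Lambda\times M$ containing $K_V\times M$ and the supports of the test functions in $F$. Consider a mixture of the $\Pi_\theta$ carried by $\Omega$, and condition on the numbers $\omega(E_i\cap U)$. The finitely many points in $U$ are then independent, with laws $\sigma(\cdot\mid E_i\cap U)$. Applying (15) in each variable shows that $\nabla_VF+F\omega(\beta_V)$ has conditional mean zero. So (2) holds whenever its integrand is integrable.

If there is one component, the mixtures are the mixed Poisson laws. For these the integrability requirement is automatic: given $\omega(K_V\times M)=n$, the points there are independent with law $\sigma(\cdot\mid K_V\times M)$, and $\beta_V\in L^1(\sigma)$.

If there are several components, $\pi_{1_{E_1}\sigma}$ is one of the mixtures. It has all local moments, and the integrand in (2) is integrable for every $V$ and $F$. It is not mixed Poisson, since it charges $E_1$ and not $E_2$.

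**The remaining case.** Let $\dim X=1$, with $q$ locally bounded away from zero. For $E\in\mathcal I(O)$, locally $\min(q1_E,c)=c1_E$ for small $c>0$. So $1_E$ is a Sobolev function, and hence locally constant. Thus $\mathcal I(O)$ is trivial for connected $O$, and the proof of Lemma 10(b) still applies.

In Step 2, take $\Lambda$ to be an interval. Then $p/q^{\otimes N}$ is locally constant on $U^N_{\ne}$. It is symmetric, and permutations act transitively on the connected components of $U^N_{\ne}$, so it is constant. This gives (13), and the rest of the proof is unchanged. ∎
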